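\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\inn}[1]{#1^{\mathsf i}}
\newcommand{\ieq}{=^{\mathsf i}}
\newcommand{\Uf}{U^{\mathsf f}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ext}{\mathsf{Ext}}
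\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\TT}{\textup{2LTT}$^{+}$}

\title[Conservativity of strengthened two-level type theory]{The Homotopy Type System with Two Natural Number Types Is Conservative over Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that \emph{two-level type theory} (2LTT) stays conservative over \emph{homotopy type theory} (HoTT) when it is given, all at once, every axiom proposed by Annenkov, Capriotti, Kraus and Sattler that does not involve the natural numbers. In the resulting theory, being inner is an isomorphism-invariant property of outer types, the two levels share $1$, $\Sigma$, $\Pi$, $0$ and $+$, the outer universes are contractible inner types, and outer equality is reflected. It contains Voevodsky's \emph{Homotopy Type System}, except that each level keeps its own natural numbers. Conservativity was open even for the repleteness axiom.

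We show more than reflection of provability: over a context of HoTT, every inner term is path-equal to a term of HoTT, and every inner type is equivalent to a type of HoTT. The proof uses simplicial sheaves on a locale, where fibrancy is a local property, together with a glueing construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many arguments about homotopy type theory (HoTT) need a strict notion of equality which HoTT itself does not have. Two-level type theory (2LTT)~\cite{ACKS} provides one by placing an \emph{outer} type theory, with unique identity proofs, around an \emph{inner} copy of HoTT. This is justified by a conservativity theorem: a type of HoTT which is inhabited in 2LTT is inhabited in HoTT.

That theorem concerns a deliberately weak system, and the intended model in simplicial sets satisfies much more. There, inner types are simply the outer types with a certain property, and this property is invariant under isomorphism (\emph{repleteness}). An inner boolean can be analysed in order to construct an element of any outer type. Even the outer universes are inner types. Annenkov, Capriotti, Kraus and Sattler list such features as optional axioms~\cite[\S2.4]{ACKS}, and most of them are built into Voevodsky's Homotopy Type System (HTS)~\cite{Voe}. A user of these axioms will want to know two things:
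\begin{enumerate}
\item\label{q1} Do they make new statements of HoTT provable?
\item\label{q2} Do they make new inner types or inner terms definable?
\end{enumerate}

We answer both questions in the negative for the theory \TT{} which has all the axioms in that list, apart from the three about natural numbers, and in which the outer universes are contractible (Theorem~\ref{thm:main}). No axiom is added on the side of HoTT.

The answer to question~(\ref{q1}) persists when the outer level is extended by principles valid in Grothendieck toposes (Theorem~\ref{thm:robust}). In this form the result is sharp, since it fails for each of the three remaining axioms (Proposition~\ref{prop:nat}). The answer to question~(\ref{q2}) is meant up to inner equality, and it requires the contractibility of the outer universes (Proposition~\ref{prop:contr}).

Let us explain the difficulty. The known proof interprets 2LTT in presheaves over the syntax of HoTT, with the syntactic types as inner types. This class is not replete, is not closed under coproducts of presheaves, and does not contain the universes. We therefore use simplicial sheaves, and call a fibration inner when it is \emph{equivalent} to a syntactic type. For being inner to be an invariant property, the inner universe has to be a subobject of the outer one which is closed under isomorphism. This forces fibrancy to be a local condition, which it is not over a general site. It is local over a locale, and we arrange to work over one. Finally, the syntax now maps to the model only up to homotopy, and a glueing argument is needed to compare this map with the strict interpretation.

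\subsection{Context of this paper and related work}
Conservativity of 2LTT goes back to Capriotti~\cite{Cap}. The version in~\cite[\S2.6]{ACKS} allows equality reflection and an injective conversion which strictly preserves $1$, $\Sigma$ and $\Pi$. That paper conjectures, for the basic system with equality reflection, that HoTT and the inner level have exactly the same types and terms. For a result of this kind see Kov\'acs~\cite{Kov}. These results do not cover repleteness, shared coproducts or fibrant outer universes. Kraus~\cite[\S2.1]{Kra} has recently recorded conservativity of repleteness as expected but unproved, and avoids the axiom for that reason. Models with cofibrant outer natural numbers are studied by Uskuplu~\cite{Usk}.

For \TT{} the bijective form of the conjecture fails (Remark~\ref{rem:bij}). What we prove is its homotopical form: the comparison map is a weak equivalence in the sense of Kapulkin and Lumsdaine~\cite{KL}; see also Isaev~\cite{Isa}.

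Several ingredients of the proof are borrowed. Fibrations that are representable up to equivalence are used in work on internal languages, for instance by Cherradi~\cite{Che}. The internal language theorem for univalent type theory~\cite{Pet} is related to our comparison, but does not concern an outer level, and we do not use it. Covering a topos by a locale of enumerations is an idea of Joyal and Tierney~\cite{JT}, and the acyclicity of such covers is due to Joyal and Moerdijk~\cite{JM}; see also~\cite{BM}. Lemma~\ref{lem:local} is a simplicial version of the classical locality of flabby sheaves (cf.~\cite{Ble}). Universes come from~\cite{GSS,Shu19}, and the calculus of reflections follows~\cite{RSS}. For glueing we refer to~\cite{Shu15,KHS}, and for the use of relations that encode equivalences to~\cite{KL,TTS}.

\subsection{Outline}
Section~\ref{sec:theory} specifies the theory and states the results. Section~\ref{sec:tools} collects facts about simplicial sheaves on a locale, which are used in Section~\ref{sec:model} to build a model. In Section~\ref{sec:glue} we glue this model to the syntax of HoTT and to that of \TT{}. Section~\ref{sec:cons} deduces the theorems and examines their limits, and Section~\ref{sec:concl} concludes. We work in ZFC with arbitrarily large inaccessible cardinals.

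\section{Strengthened two-level type theory}\label{sec:theory}

We use the definitions of~\cite[\S2.2]{ACKS}. A \emph{model of HoTT} is a category with a sequence $\Ty_0\to\Ty_1\to\cdots$ of structures of a category with families. These have $1$, $\Sigma$ and $\Pi$ with $\eta$-laws, identity types, $0$, $+$ and $\N$, all preserved by the \emph{step maps} $\Ty_j\to\Ty_{j+1}$. There are univalent universes $\UU_j$ with $\El\colon\Tm_{j+1}(\Gamma,\UU_j)\cong\Ty_j(\Gamma)$. We call $j$ the \emph{size} of a type. All computation rules are strict, and morphisms preserve all structure strictly.

A \emph{model of 2LTT} has two such hierarchies on one category. The inner one, $\inn\Ty$, is a model of HoTT. The outer one, $\Ty$, has uniqueness of identity proofs and function extensionality in place of univalence. They are related by a conversion morphism $c\colon\inn\Ty\to\Ty$.

\begin{definition}\label{def:plus}
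A \emph{model of} \TT{} is a model of 2LTT satisfying the following, where the labels refer to~\cite[\S2.4]{ACKS}.
\begin{itemize}[leftmargin=4em]
\item[(M1)] The step maps are injective.
\item[(M2)] The universes are in Russell style.
\item[(T1)] Conversion is injective.
\item[(T2)] Conversion strictly preserves $1$, $\Sigma$ and $\Pi$.
\item[(T3)] An outer type of size $j$ which is isomorphic to an inner type of size $j$ is an inner type of size $j$.
\item[(A1$^-$)] Conversion strictly preserves $0$ and $+$.
\item[(A4$^+$)] Each outer universe $\UU_j$ is an inner type of size $j+1$, and comes with an inner proof of contractibility.
\item[(A5)] Outer equality satisfies the reflection rule.
\end{itemize}
\end{definition}

Condition (M2) can be arranged in any model by renaming the elements of $\Tm_{j+1}(\Gamma,\UU_j)$, so we do not mention it again. All the conditions hold in simplicial sets~\cite[\S2.5]{ACKS}. The axioms that we have left out are (A1) for the natural numbers, (A2) on limits of towers of fibrations, and their common consequence (A3), which says that products indexed by the outer natural numbers preserve (trivially) fibrant types.

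Both categories of models are locally finitely presentable. Let $\cC$ be the initial model of HoTT and $\cS$ the initial model of \TT{}. Let $\inn\cS\subseteq\cS$ be the full subcategory on the iterated extensions of the empty context by inner types. This is a model of HoTT, so there is a unique morphism $\iota\colon\cC\to\inn\cS$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a context of $\cC$.
\begin{enumerate}[label=(\roman*)]
\item For every type $A$ over $\Gamma$ and every term $t$ of $\iota A$ in $\cS$, there are a term $a$ of $A$ in $\cC$ and a term of $\iota a\ieq t$ in $\cS$.
\item Every inner type of size $j$ over $\iota\Gamma$ is equivalent in $\cS$ to $\iota A$ for some type $A$ of size $j$ over $\Gamma$.
\end{enumerate}
In particular, \TT{} is conservative over HoTT: if $\iota A$ has a term, then so does $A$.
\end{theorem}

\begin{theorem}\label{thm:robust}
Conservativity is retained if any of the conditions of Definition~\ref{def:plus} are dropped. It is also retained if the outer level is extended by type formers and axioms that are validated by all Grothendieck toposes with the universes of~\cite{GSS}.
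\end{theorem}

Examples of such extensions are quotient types, W-types, a subobject classifier, and true $\Pi^0_1$-sentences about the outer natural numbers.

\section{Basic tools: simplicial sheaves on a locale}\label{sec:tools}

In this section, $\cE$ is the category of simplicial objects in a Grothendieck topos which is generated by its subterminal objects. We use Joyal's model structure~\cite{Jar}, whose cofibrations are the monomorphisms and whose weak equivalences are the local ones. It is combinatorial, simplicial and proper, and its weak equivalences are closed under finite products. It presents the $\infty$-topos $\cX$ of hypercomplete sheaves~\cite[Prop.~6.5.2.14]{Lur}.

We reason internally, always in an arbitrary context. The symbols $=$ and $\cong$ refer to the extensional type theory of the topos $\cE$. A type is \emph{(trivially) fibrant} if its projection to the context is a (trivial) fibration. Fibrant types are closed under $\Sigma$, $\Pi$ and the path types
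\[
(a\sim b):=\textstyle\sum_{w:\Delta^1\to A}(w\,0=a)\times(w\,1=b),
\]
and these compute the corresponding operations of $\cX$. For fibrant types we thus also have the language of HoTT, to which the words \emph{equivalence} ($\simeq$), \emph{fibre}, \emph{embedding} and \emph{proposition} refer.

\subsection{Fibrations}
Every map between discrete objects, that is, constant simplicial objects, is a fibration. Indeed, weak equivalences induce isomorphisms on sheaves of components.

\begin{lemma}\label{lem:ext}
Let $v\colon X\to Z$ be a monomorphism of fibrant types and $Q$ a fibrant family over $Z$. Then the restriction $\prod_ZQ\to\prod_XQv$ is a fibration. If it is an equivalence, then
\[
\Ext(v,d):=\textstyle\sum_{f:\prod_ZQ}(f\circ v=d)
\]
is trivially fibrant for every $d:\prod_XQv$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\to\Gamma_1$ be a trivial cofibration over the context $\Gamma$. Its pullbacks to $X$ and $Z$ are trivial cofibrations by right properness. By 2-out-of-3, so is the inclusion of $(\Gamma_0\times_\Gamma Z)\cup(\Gamma_1\times_\Gamma X)$ in $\Gamma_1\times_\Gamma Z$. The first claim follows by transposition, and the second by pulling back along $d$.
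\end{proof}

The next lemma is the only place where we use the subterminal generators.

\begin{lemma}[locality]\label{lem:local}
Let $p\colon X\to\Gamma$ be a map and $(\Gamma_i\to\Gamma)$ a jointly epimorphic family. If the pullback of $p$ to each $\Gamma_i$ is a (trivial) fibration, then so is $p$.
\end{lemma}

\begin{proof}
We begin with trivial fibrations. The hypothesis is stable under pullback, so it suffices to extend a section of $p$ from a subobject to all of $\Gamma$. By Zorn's lemma there is a maximal extension $s$, with domain $A$. Suppose that $A\neq\Gamma$, and let $n$ be least with $A_n\neq\Gamma_n$. The sheaf $\Gamma_n$ is covered by maps $b\colon u\to\Gamma_n$ that have subterminal domain and lift to some $\Gamma_i$. Choose one that does not factor through $A_n$, and regard it as a map $u\times\Delta^n\to\Gamma$.

Let $\alpha,\beta\colon[m]\to[n]$ be distinct. We claim that, internally, $b\alpha=b\beta$ implies $b\alpha\in A_m$. If $\alpha$ or $\beta$ is not surjective, this holds by minimality of $n$. Otherwise, choose $k$ with $\alpha(k)\neq\beta(k)$ and a section $\delta$ of $\alpha$ with $\delta\alpha(k)=k$. Then $b=b\beta\delta$, where $\beta\delta$ is not the identity and hence not surjective. So $b\in A_n$, which proves the claim.

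It follows that $A\cup\operatorname{im}b$ is the pushout of $A$ and $u\times\Delta^n$ along $b^{-1}A$. As $b^*p$ is a trivial fibration, $s$ extends to this pushout. This contradicts maximality.

Now consider fibrations. Simplices of $\Gamma$ lift locally to the $\Gamma_i$, so $p$ is a local Kan fibration. All its pullbacks are therefore homotopy pullbacks~\cite[Thm.~5.1 and (2.7)]{Rez}. Factor $p$ as a trivial cofibration $v\colon X\to Z$ followed by a fibration, and let $E\to\Gamma$ be the object of retractions of $v$, formed in $\cE/\Gamma$. Over each $\Gamma_i$, the map $v$ becomes a monic equivalence between fibrant types, so $E$ becomes trivially fibrant by Lemma~\ref{lem:ext}. By the first part, $E\to\Gamma$ has a section. Thus $p$ is a retract of a fibration.
\end{proof}

\begin{corollary}\label{cor:local}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Fibrant types are closed under finite coproducts.
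\item Let $P\to\Gamma$ be a fibrant proposition, with image $[P]\subseteq\Gamma$. Then $P\to[P]$ is a trivial fibration and $[P]\to\Gamma$ is a fibration. A map into $\Gamma$ factors through $[P]$ exactly if it lifts to $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), the map $X+Z\to\Gamma+\Gamma$ is a fibration by locality, while $\Gamma+\Gamma\to\Gamma$ and $0\to\Gamma$ are pullbacks of maps between discrete objects. For (ii), the pullback of $P\to[P]$ along itself is a fibrant proposition with a section, hence a trivial fibration. So $P\to[P]$ is one by locality. A section of it exhibits $[P]$ as a retract of $P$ over $\Gamma$.
\end{proof}

\subsection{Universes}
A universe has \emph{realignment} if a classifying map for the restriction of a small family to a subobject always extends to a classifying map for the whole family. We use two known results. First, in a Grothendieck topos, an increasing sequence of sufficiently large inaccessibles $\kappa_j$ yields universes $U_0\subseteq U_1\subseteq\cdots$ with realignment for the relatively $\kappa_j$-presentable maps. Setting $\Ty_j(\Gamma):=\cE(\Gamma,U_j)$ gives a strictly cumulative model of extensional type theory~\cite{GSS}. Second, consider a right proper simplicial Cisinski model category whose fibrations form a locally representable class. For sufficiently large inaccessible $\kappa$, it has a fibrant univalent universe with realignment for the relatively $\kappa$-presentable fibrations~\cite[Thm.~5.22]{Shu19}.

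By taking $\kappa_0$ large, we can make $U_0$ classify any given set of maps.

\begin{proposition}\label{prop:univ}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each $U_j$ is trivially fibrant.
\item There is a subobject $\Uf_j\subseteq U_j$ through which a type factors exactly if it is fibrant. It is a fibrant univalent universe.
\item One can assign to each trivially fibrant type $A\in\Ty_j(\Gamma)$ a term $\varepsilon(A)$ of $A$, compatibly with substitution and step maps.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), extend a family along a monomorphism by composing with it, and realign.

For (ii), let $\Uf_j$ be the union of all subobjects over which the generic family is a fibration. By locality it has the first property. This also shows that fibrations are locally representable, so there is a fibrant univalent universe $U'$ for the same class of maps. Both $\Uf_j$ and $U'$ have realignment. This says that the object of isomorphisms between their generic families projects to each of them by a trivial fibration. Fibrancy and univalence transfer along this span.

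For (iii), form in the same way the largest subobject of $\bigcup_jU_j$ over which the generic family is a trivial fibration, and choose a section over it.
\end{proof}

Part (iii) will dispose of all coherence problems. To interpret an eliminator, we form the type of functions that satisfy its computation rules strictly, show that this type is trivially fibrant, and apply $\varepsilon$.

\section{A model of the strengthened theory}\label{sec:model}

From now on, $\cB$ stands for either $\cC$ or $\inn\cS$, and $\iota_\cB\colon\cC\to\cB$ is the identity or $\iota$. We write $\cP$ for presheaves of spaces and $y$ for the Yoneda embedding.

\subsection{The site}
We recall some facts on the $\infty$-categorical localisation $\gamma\colon\cK\to\cK_\infty$ of a category of fibrant objects. The category $\cK_\infty$ has finite limits, and $\gamma$ preserves the terminal object and pullbacks of fibrations~\cite[Prop.~7.5.6]{Cis}. Each functor $\cK/\Theta\to\cK_\infty/\gamma\Theta$ is again a localisation~\cite[Thm.~7.5.18, Cor.~7.6.13]{Cis}.

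Every object of $\cB$ is isomorphic to $1.A$ for a closed type $A$, and $\cB$ is a category of fibrant objects, whose fibrations are the maps isomorphic to projections $\Gamma.A\to\Gamma$~\cite{AKL}. In this case $\cB_\infty$ is locally cartesian closed and $\gamma$ preserves dependent products~\cite{Kap}, \cite[\S7.6]{Cis}. Since trivial fibrations in $\cB$ have sections, the components of the space of sections of $\gamma(\Gamma.A)\to\gamma\Gamma$ are the terms of $A$ modulo inner equality. Its higher homotopy groups are obtained in the same way from iterated identity types.

Let $\cK$ now be the category of pairs $(\Gamma,\Delta)$ consisting of $\Gamma\in\cC$ and a fibration $\Delta\to\iota\Gamma$ in $\inn\cS$, with commuting squares as morphisms. With componentwise equivalences and Reedy fibrations, it is a category of fibrant objects (cf.~\cite{Shu15}). The two projections $q_\cB\colon\cK\to\cB$ have fully faithful right adjoints
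\[
r_\cC\Gamma=(\Gamma,\iota\Gamma),\qquad r_{\inn\cS}\Delta=(1,\Delta).
\]
All four functors are exact. Hence they induce left exact functors $q_\cB\colon\cK_\infty\to\cB_\infty$ with fully faithful right adjoints. Note that $q_\cB r_\cC=\iota_\cB$.

Next we add enumerations. An object of $\cD$ is a pair $(\Theta,p)$, where $\Theta\in\cK$ and $p$ is a finite partial function from natural numbers to arrows of $\cK$ with domain $\Theta$. A morphism $(\Xi,p')\to(\Theta,p)$ is an arrow $\tau\colon\Xi\to\Theta$ such that $p'$ extends $p\tau:=(n\mapsto p(n)\circ\tau)$. The projection $\pi\colon\cD\to\cK$ is a Grothendieck fibration whose fibres are posets with a terminal object.

A \emph{partition} of a context is a list of inner types $A_1,\dots,A_n$ over it, with $n\geq0$, whose sum is contractible. Its members are pairwise disjoint propositions. We give $\cD$ the topology generated by two kinds of sieves on $(\Theta,p)$:
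\begin{enumerate}[label=(\alph*)]
\item for a partition $(A_i)$ of $\Gamma=q_\cC\Theta$, the morphisms $\tau$ such that $q_\cC\tau$ factors through some $\Gamma.A_i$;
\item for an arrow $f$ with domain $\Theta$ and a number $m$, the morphisms $\tau$ with domain $(\Xi,p')$ such that $p'(n)=f\tau$ for some $n\geq m$.
\end{enumerate}
Each kind is stable under pullback. An object $(\Theta,p)$ is subterminal if $\mathrm{id}_\Theta$ is a value of $p$. By (b), with $f=\mathrm{id}_\Theta$ and $m$ beyond the domain of $p$, every object is covered by such objects. So Section~\ref{sec:tools} applies to the category $\cE$ of simplicial sheaves on $\cD$. We regard $\cX$ as a left exact localisation of $\cP(\cD)$.

\begin{lemma}\label{lem:frob}
Let $\varphi$ be one of $\pi\colon\cD\to\cK$, $\gamma\colon\cK\to\cK_\infty$ and $q_\cB\colon\cK_\infty\to\cB_\infty$. Then the restriction functor $\varphi^*$ on presheaves is fully faithful, and its left adjoint satisfies
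\begin{equation}\label{eq:frob}
\varphi_!(W\times_{\varphi^*S}\varphi^*T)\simeq\varphi_!W\times_ST .
\end{equation}
Consequently, $\varphi^*$ preserves dependent products.
\end{lemma}

\begin{proof}
Since $\pi$ is a fibration, $\pi_!$ is computed by colimits over its fibres. These fibres are contractible and colimits of spaces are universal, which gives both claims for $\pi$.

The functor $\gamma^*$ is fully faithful because $\gamma$ is a localisation. Both sides of \eqref{eq:frob} preserve colimits in $W$, so we may take $W=y\Theta$, and then $S=y\gamma\Theta$. The claim now says that restriction along $\cK/\Theta\to\cK_\infty/\gamma\Theta$ has invertible counit. This holds because that functor is a localisation.

Finally, $q_\cB^*\simeq(r_\cB)_!$ is fully faithful, and $(q_\cB)_!$ is left exact because $q_\cB$ is~\cite[Prop.~6.1.5.2]{Lur}. This gives \eqref{eq:frob} for $q_\cB$. The last assertion follows from \eqref{eq:frob} by passing to right adjoints.
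\end{proof}

Put $\rho_\cB:=q_\cB\gamma\pi\colon\cD\to\cB_\infty$ and $F_\cB:=\rho_\cB^*\,y$. We omit $\gamma$ from the arguments of $F_\cB$.

\begin{proposition}\label{prop:F}
The functor $F_\cB$ is a fully faithful functor $\cB_\infty\to\cX$ that preserves finite limits and dependent products. Moreover, $F_\cC(\Gamma.0)$ is initial and $F_\cC(\Gamma.(A+B))$ is the coproduct of $F_\cC(\Gamma.A)$ and $F_\cC(\Gamma.B)$.
\end{proposition}

\begin{proof}
For the first claim, by Lemma~\ref{lem:frob} it suffices to show that the values of $F_\cB$ are hypercomplete sheaves. Let $Z$ be an objectwise truncation of a representable presheaf on $\cB_\infty$. We show that $\rho_\cB^*Z$ is a sheaf. This is enough, since truncated sheaves are hypercomplete, a presheaf is the limit of its truncations, and $\cX$ is closed under limits. As the generating sieves are stable under pullback, we need only check descent for them~\cite[App.~C]{Hoy}.

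Let $J$ be a sieve of kind (b). The fibre of $(\pi_!J)(\Xi)\to\cK(\Xi,\Theta)$ over $\tau$ is the nerve of the poset of those $p'\supseteq p\tau$ that take the value $f\tau$ at some $n\geq m$. Given finitely many such $p'$, choose $n\geq m$ outside their domains. The inclusions
\[
p'\ \subseteq\ p'\cup\{n\mapsto f\tau\}\ \supseteq\ p\tau\cup\{n\mapsto f\tau\}
\]
contract this finite subposet within the whole poset. The poset is nonempty, hence contractible. So $\pi_!$ inverts $J\to y(\Theta,p)$, and everything in the image of $\pi^*$ satisfies descent for $J$.

For a sieve of kind (a), the same computation shows that $\pi_!J$ is the sieve on $\Theta=(\Gamma,\Delta)$ generated by the $(\Gamma.A_i,\Delta.\iota A_i)$. We must therefore check \v Cech descent of $Z$ for a partition $(A_i)$ of a context $\Delta$ of $\cB$. For any type $T$ over $\Delta$, case analysis shows that the terms of $T$ modulo inner equality correspond to tuples of such terms over the $\Delta.A_i$. Applying this to closed types and their iterated identity types gives $Z(\Delta)\simeq\prod_iZ(\Delta.A_i)$. In particular, $Z$ is contractible at every context with a term of $0$. Hence $Z(\Delta.A_{i_0}\cdots A_{i_k})$ is contractible unless all indices agree, in which case it is equivalent to $Z(\Delta.A_{i_0})$. The \v Cech diagram is thus constant with value $Z(\Delta)$.

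For the second claim, an object of $\cD$ at which $F_\cC(\Gamma.0)$ has an element is covered by the empty sieve, so this sheaf is initial. For a partition $(A_i)$ of $\Gamma$, the maps $F_\cC(\Gamma.A_i)\to F_\cC\Gamma$ are then pairwise disjoint monomorphisms. An element of $F_\cC\Gamma$ is represented by a substitution $\sigma$ into $\Gamma$, and lifts locally on the sieve of the partition $(A_i[\sigma])$. So $F_\cC\Gamma$ is the coproduct of the $F_\cC(\Gamma.A_i)$. Apply this to the partition of $\Gamma.(A+B)$ by the fibres of the two injections.
\end{proof}

\subsection{Representable types}
Choose a fibration with fibrant base $V_j^\cB$ that presents $F_\cB(1.\UU_j.\El)\to F_\cB(1.\UU_j)$, where $\UU_j$ is the univalent universe of $\cB$. We identify elements of $V^\cB_j$ with the types that they name.

By Proposition~\ref{prop:F}, a theorem of $\cB$ stated using $\Sigma$, $\Pi$ and identity types remains true after applying $F_\cB$. In particular, $V_j^\cB$ is univalent and closed under $1$, $\Sigma$, $\Pi$ and path types. Up to equivalence, it is both contained in $V^\cB_{j+1}$ and an element of it. The universe $V_j^\cC$ is also closed under the finite coproducts of $\cE$.

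\begin{definition}
The following notions apply to fibrant types and depend on $\cB$.
\begin{itemize}
\item A type $X$ is \emph{$\cB$-representable of size $j$} if the proposition $\sum_{Z:V_j^\cB}(Z\simeq X)$ has an element. Representable families are always of some fixed size.
\item A type $K$ is \emph{connected} if $Z\to(K\to Z)$ is an equivalence for all $j$ and $Z:V^\cB_j$.
\item A map $e\colon X\to\bar X$ into a representable type is a \emph{reflection} if $(\bar X\to Z)\to(X\to Z)$ is an equivalence for all $j$ and $Z:V^\cB_j$.
\item A map $u\colon X\to X'$ is \emph{dense} if $\prod_{X'}Q\to\prod_XQu$ is an equivalence for all representable families $Q$.
\end{itemize}
\end{definition}

Quantification over $j$ is a countable product in $\cE$. Reflections are unique up to unique equivalence. Precomposing a reflection with a map with connected fibres gives a reflection; in particular, a map with connected fibres into a representable type is one.

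\begin{lemma}\label{lem:dense}
Let $e\colon X\to\bar X$ be a reflection. Then $e$ is dense, and every representable family over $X$ is equivalent to the restriction of one over $\bar X$. If $e\circ u$ is also a reflection, then $u$ is dense.
\end{lemma}

\begin{proof}
For a representable family $Q$ over $\bar X$, the type $\prod_{\bar X}Q$ is the fibre of $(\bar X\to\sum_{\bar X}Q)\to(\bar X\to\bar X)$ over the identity. Precomposition with $e$ identifies it with $\prod_XQe$. The second claim holds because $V_j^\cB$ is representable. The third follows from the first two by 2-out-of-3.
\end{proof}

For $\Gamma\in\cB$, let $Y_\cB\Gamma\in\cE$ be the discrete sheaf associated with $\cB(q_\cB\pi(-),\Gamma)$. The functor $Y_\cB$ preserves the finite limits that exist. There are natural transformations
\[
\eta\colon Y_\cB\to F_\cB,\qquad\theta\colon F_\cC\to F_\cB\iota_\cB,
\]
induced by localisation and by the unit $r_\cC\to r_\cB q_\cB r_\cC$ respectively. A type $A$ over $\Gamma$ gives fibrant families $YA$ over $Y_\cB\Gamma$ and $|A|$ over $F_\cB\Gamma$, with total objects $Y_\cB(\Gamma.A)$ and $F_\cB(\Gamma.A)$. We obtain fibrewise maps
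\[
\eta_A\colon YA(g)\to|A|(\eta g),\qquad \theta_A\colon|A|(g)\to|\iota_\cB A|(\theta g),
\]
for types of $\cB$ and of $\cC$ respectively.

\begin{proposition}\label{prop:conn}
The maps $\eta_A$ and $\theta_A$ have connected fibres. In particular, they are reflections.
\end{proposition}

\begin{proof}
A map of $\cX$ has connected fibres if all its base changes are left orthogonal to the generic families over the $V^\cB_j$. These families lie in the image of $\rho_\cB^*$. A base change of a sheafified map is the sheafification of a base change. So it suffices to show, before sheafification, that $(\rho_\cB)_!$ inverts all base changes of the maps in question.

The map $\theta_A$ is the image under $(\gamma\pi)^*$ of a map inverted by $(q_\cB)_!$. By \eqref{eq:frob}, the functor $(\gamma\pi)_!$ sends its base changes to base changes of that map. The left exact functor $(q_\cB)_!$ inverts these.

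For $\eta_A$, let $Z\to\Theta$ be the fibration $r_\cB(\Gamma.A\to\Gamma)$, and put $G:=\gamma^*y\gamma\colon\cK\to\cP(\cK)$. Our map is the image under $\pi^*$ of
\[
m\colon yZ\to y\Theta\times_{G\Theta}GZ .
\]
By \eqref{eq:frob} for $\pi$, it suffices that $\gamma_!$ inverts all base changes of $m$. By universality of colimits, we need only consider base change to a representable $y\Xi$. Both $y$ and $G$ preserve pullbacks of fibrations, so we may assume that $\Xi=\Theta$ and that we pull back along a section of $y\Theta\times_{G\Theta}GZ\to y\Theta$. By adjunction, this section is the base change of a section $G\Theta\to GZ$. The pullback of $m$ therefore has domain $G\Theta\times_{GZ}yZ$. By \eqref{eq:frob}, the projection from this object to $G\Theta$ is inverted by $\gamma_!$. So is $y\Theta\to G\Theta$, and we conclude by 2-out-of-3.
\end{proof}

\begin{lemma}\label{lem:logical}
Every $\cC$-representable type of size $j$ has a reflection of size $j$, and the resulting map $V_j^\cC\to V_j^\cB$ is a reflection.

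Further, let $A$ and the family $B$ over $A$ be $\cC$-representable. Let $e\colon A\to\bar A$ be a reflection, $\bar B$ a representable family over $\bar A$, and $e_a\colon B(a)\to\bar B(ea)$ a family of reflections. Then the following induced maps are reflections:
\[
\textstyle\sum_AB\to\sum_{\bar A}\bar B,\qquad
\prod_AB\to\prod_A\bar Be\simeq\prod_{\bar A}\bar B,\qquad
\ap_e\colon(a\sim b)\to(ea\sim eb).
\]
\end{lemma}

\begin{proof}
The first claim is Proposition~\ref{prop:conn} for $\theta_{\El}$ and $\theta_{\UU_j}$.

For the second, $(A,B)$ is, up to equivalence, an element of $F_\cC\Gamma$, where $\Gamma$ is the context $(X:\UU_j,\,Z:X\to\UU_j)$. The maps $\theta_X$ and $\theta_Z$ provide one choice of $(\bar A,\bar B,e,e_a)$. Any two choices are equivalent: uniqueness of reflections gives equivalences between the two $\bar A$ and between the two $\bar B(ea)$, and the latter extend over $\bar A$ by density. For this choice, the three maps are the components of $\theta$ at the $\Sigma$-type, the $\Pi$-type and the identity type, by naturality of $\theta$ with respect to projections, application and $\refl$. So Proposition~\ref{prop:conn} applies again.
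\end{proof}

\subsection{Natural numbers}
Let $|\N|_\cB$ be the image under $F_\cB$ of the inner natural numbers. It admits induction into $\cB$-representable families, with computation rules up to paths. We have to make these rules strict.

An \emph{algebra} is an object $X$ of $\cE$ with a point $0$ and an endomorphism $\suc$. Objects with an endomorphism carry the projective model structure, whose fibrations and weak equivalences are created in $\cE$. Algebras form the coslice under the natural numbers object $\N$ of $\cE$, and inherit a model structure.

\begin{lemma}\label{lem:nat}
Let $X$ be a fibrant and cofibrant algebra with a reflection $e\colon X\to|\N|_\cB$ that preserves zero and successor up to homotopy. In any context $\Gamma$, let $P$ be a representable family over $X$, with $z:P(0)$ and $h:\prod_x(P(x)\to P(\suc x))$. Then the type
\[
E:=\textstyle\sum_{f:\prod_XP}(f\,0=z)\times\prod_x\bigl(f(\suc x)=h_x(fx)\bigr)
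\]
is trivially fibrant.
\end{lemma}

\begin{proof}
Give $\Gamma$ the identity endomorphism. Then $h$ and $z$ make $P\to\Gamma\times X$ a projective fibration under $\Gamma\times\N$, whose sections are the terms of $E$. If $\Gamma_0\to\Gamma_1$ is a trivial cofibration, then its pushout product with $\N\to X$ is a projective trivial cofibration. Indeed, this can be checked on the generating cofibrations $\N\times K\to\N\times K'$, where it is clear. By transposition, $E\to\Gamma$ is a fibration.

Next we find a section. By Lemma~\ref{lem:dense}, the data $P,z,h$ extend along $e$ up to homotopy. Induction on $|\N|_\cB$ then gives $f:\prod_XP$ with paths $f\,0\sim z$ and $f(\suc x)\sim h_x(fx)$. Let $T$ be the algebra freely generated by a map $t\colon X\to T$, a path from $t\,0$ to $0$, and a homotopy from $t\suc$ to $\suc t$. There is an algebra map $T\to X$ which retracts $t$ and collapses the homotopies. The function $f$ and its paths define an equivariant map $\Gamma\times T\to P$ under $\Gamma\times\N$ and over $\Gamma\times X$.

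The underlying object of $T$ is a telescope: it arises from $X$ by successively attaching copies of $X\times\Delta^1$ and $\Delta^1$, each along one end. So $t$ is a trivial cofibration and $T\to X$ is a weak equivalence. In the model category of objects under $\Gamma\times\N$ and over $\Gamma\times X$, we thus have a morphism from $\Gamma\times X$ to $P$ in the homotopy category. Its source is cofibrant and its target fibrant, so it is represented by a map. This is a section of $E$.

Finally, let $f,g:E$. The family $fx\sim gx$ is representable. It has the constant path at $z$ as base case and composition with $h_x$ as step. What we have just proved, applied to this family, gives a path from $f$ to $g$ in $E$. So $E$ is a fibrant proposition with a section.
\end{proof}

Represent zero and successor on a fibrant model of $|\N|_\cC$ by maps of $\cE$, and let $N\to|\N|_\cC$ be a trivial fibration of algebras with $N$ cofibrant.

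\subsection{The model}
We now fix the universes of $\cE$. We choose $U_0$ to classify $\Delta^1$, the subobject classifier $\Omega$, the algebra $N$, the generic families over all $V^\cB_j$, and the families $\Tm\to\Ty$ and $\N^R$ of Section~\ref{sec:glue}. None of these depends on the universes.

\begin{proposition}\label{prop:M}
There is a model $\cM$ of \TT{} on $\cE$ whose outer types of size $j$ are the maps into $U_j$. Such a type is inner of size $j$ exactly if it is fibrant and $\cC$-representable of size $j$.
\end{proposition}

\begin{proof}
Conditions (M1), (T1), (T3) and (A5) hold by construction. Inner types are closed under the outer $1$, $\Sigma$ and $\Pi$. They are closed under $0$ and $+$ by Corollary~\ref{cor:local} and Proposition~\ref{prop:F}. We take these as the inner type formers, which gives (T2) and (A1$^-$).

The inner identity type is $a\sim b$. The point $\refl\colon1\to\sum_b(a\sim b)$ is a monic equivalence, so we can interpret the eliminator as $\varepsilon(\Ext(\refl,d))$, by Lemma~\ref{lem:ext}. The inner natural numbers are $N$, with eliminator $\varepsilon(E)$ for $E$ as in Lemma~\ref{lem:nat}.

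By Corollary~\ref{cor:local}, the proposition of being $\cC$-representable of size $j$ cuts out a fibrant subobject $\inn U_j\subseteq\Uf_j$ which classifies inner types. Its inclusion is an embedding, so it is univalent. By univalence of $\Uf_j$ we have
\[
\inn U_j\simeq\textstyle\sum_{X:\Uf_j}\sum_{Z:V_j^\cC}(Z\simeq X)\simeq V_j^\cC,
\]
so it is inner of size $j+1$. Lastly, (A4$^+$) follows from Proposition~\ref{prop:univ}(i).
\end{proof}

\section{Glueing}\label{sec:glue}

Let $\cB^+$ be $\cC$ if $\cB=\cC$, and the whole of $\cS$ if $\cB=\inn\cS$. All types of $\cC$ count as inner. The formula defining $Y=Y_\cB$ makes sense on $\cB^+$, and the extended functor still preserves finite limits. Take the colimit over all sizes of the presheaves of types and terms of $\cB^+$, restrict to $\cD$ and sheafify. This gives a map $\Tm\to\Ty$ of discrete objects, of which every family $YA$ is a pullback. A classifying map for it provides codes $YA:U_0$ that commute with substitution and step maps.

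\subsection{Correspondences}
An inner type $A$ of size $j$ over any $\Gamma\in\cB^+$ is a pullback of the generic one, which lives in $\cB$. So over $Y\Gamma$ we have a representable type $|A|$ and a map $\eta\colon YA\to|A|$ with connected fibres.

In the same way, the arguments of an inner type former are pulled back from a generic context in $\cB$. Proposition~\ref{prop:F} thus gives equivalences
\[
\textstyle|\Sigma_AB|\simeq\sum_{|A|}|B|,\qquad|\Pi_AB|\simeq\prod_{|A|}|B|,\qquad|a\ieq b|\simeq(\eta a\sim\eta b),
\]
under which $\eta$ commutes with projections, application and $\refl$. It also shows that $0\to|0|$ and $|A|+|B|\to|A+B|$ are reflections, because the universal properties of $0$ and $+$ are theorems of HoTT.

\begin{definition}[correspondence]
Let $A$ be as above, let $A'$ be an inner type of $\cM$ of size $j$, and let $R\colon YA\to A'\to\Uf_j$. Write $\Corr(R)$ for the type of reflections $e\colon A'\to|A|$ together with equivalences
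\[
R(a,a')\simeq(\eta a\sim ea')\qquad(a:YA,\ a':A').
\]
We call $R$ a \emph{correspondence} if $\Corr(R)$ has an element.
\end{definition}

This does not depend on the size, as $|A|$ is the reflection of $YA$.

\begin{lemma}\label{lem:corr}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\Corr(R)$ is a proposition, and $\sum_R\Corr(R)$ is equivalent to $(\overline{A'}\simeq|A|)$, where $\overline{A'}$ is the reflection of $A'$.
\item For a correspondence $R$, the map $\sum_{a,a'}R(a,a')\to|A|$ is a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,x':|A|$, density of $\eta$ gives
\[
\textstyle\prod_{a:YA}\bigl((\eta a\sim x)\simeq(\eta a\sim x')\bigr)\ \simeq\ \prod_{z:|A|}\bigl((z\sim x)\simeq(z\sim x')\bigr)\ \simeq\ (x\sim x').
\]
By univalence, the map sending $e$ to the relation $\eta a\sim ea'$ is therefore an embedding. The type $\Corr(R)$ is a fibre of its restriction to reflections, and reflections $A'\to|A|$ correspond to equivalences $\overline{A'}\simeq|A|$. This proves (i). The map in (ii) is $e$ precomposed with a base change of $\eta$.
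\end{proof}

We define a category $\cG_\cB$. Its objects are triples $(\Gamma,\Gamma',\Gamma^R)$ with $\Gamma\in\cB^+$, $\Gamma'\in\cE$ and a map $\Gamma^R\to Y\Gamma\times\Gamma'$. Its morphisms are compatible triples of maps.

A \emph{type} of size $j$ over such an object is a triple $(A,A',A^R)$. Here $A$ and $A'$ are types of size $j$ over $\Gamma$ and $\Gamma'$, and $A^R\colon YA\to A'\to U_j$ in context $\Gamma^R$. It is \emph{inner} if $A$ and $A'$ are inner of size $j$ and $A^R$ is a correspondence. A \emph{term} is a triple $(a,a',a^R)$ with $a^R:A^R(Ya,a')$. Writing $\tilde A:=\sum_{a,a'}A^R(a,a')$, the extended context is $(\Gamma.A,\Gamma'.A',\Gamma^R.\tilde A)$.

\subsection{The inner level}

\begin{proposition}\label{prop:G}
The inner types make $\cG_\cB$ a model of HoTT. Its projections to the inner levels of $\cB^+$ and $\cM$ are morphisms of models.
\end{proposition}

\begin{proof}
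The first two components of each operation are prescribed, so we give only the third. It will be built from outer operations of $\cM$, the codes $YA$, images under $Y$ of operations of $\cB^+$, the operator $\varepsilon$, and closed constants. Compatibility with substitution and step maps is therefore automatic.

All eliminators lead to the same kind of problem. Given a motive $(P,P',P^R)$ and methods, let $f$ and $f'$ be the results of elimination in $\cB^+$ and $\cM$. We need a section of the representable family
\[
Q(x,x',r):=P^R_{(x,x',r)}(fx,f'x').
\]
By the computation rules for $f$ and $f'$, the third components of the methods are methods for $Q$. The section must satisfy the computation rules for them strictly.

\emph{Unit type, sums and products.} We put $1^R:=1$ and
\begin{align*}
(\Sigma_AB)^R((a,b),(a',b'))&:=\textstyle\sum_{r:A^R(a,a')}B^R_r(b,b'),\\
(\Pi_AB)^R(f,f')&:=\textstyle\prod_{a,a'}\prod_{r:A^R(a,a')}B^R_r(fa,f'a').
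\end{align*}
The term formers and their $\beta$- and $\eta$-laws are the usual ones for logical relations. We must check that these relations are correspondences. For $1$ this is clear.

Let $e$ be the reflection belonging to $A^R$, and fix $a'$. The type $K:=\sum_aA^R(a,a')$ is a fibre of $\eta$, hence connected. For each $(a,r):K$, the correspondence $B^R_r$ and transport along $r$ give a reflection $B'(a')\to|B|(ea')$. The types $Z$ with $Z\simeq(K\to Z)$ via the constant map include the representable ones, and are closed under $\Sigma$, path types and arbitrary products. So they include the type of reflections $B'(a')\to|B|(ea')$. Our $K$-indexed family of reflections is therefore constant, with value $e_{a'}$, say.

Lemma~\ref{lem:logical} now gives reflections $e_\Sigma$ and $e_\Pi$. By the description of paths in a $\Sigma$-type, the first relation is equivalent to $\eta(a,b)\sim e_\Sigma(a',b')$. For the second, we have
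\begin{align*}
(\Pi_AB)^R(f,f')&\simeq\textstyle\prod_{a'}\bigl(K\to((\eta f)(ea')\sim e_{a'}(f'a'))\bigr)\\
&\simeq\textstyle\prod_{a'}\bigl((\eta f)(ea')\sim e_{a'}(f'a')\bigr)\ \simeq\ (\eta f\sim e_\Pi f'),
\end{align*}
using connectedness of $K$ and then density of $e$.

\emph{Identity types.} Fix $x=(a,a',r):\tilde A$ and let
\[
T:=\textstyle\bigl(\sum_{b:YA}Y(a\ieq b)\bigr)\times\bigl(\sum_{b':A'}(a'\sim b')\bigr).
\]
The first factor is $Y$ of a contractible type, so it is connected by Proposition~\ref{prop:conn}. Hence $T$ is connected, and its base point $(a,\refl,a',\refl)$ is dense by Lemma~\ref{lem:dense}. Lemma~\ref{lem:ext} and $\varepsilon$ give a function $\tau(b,p,b',p'):A^R(b,b')$ on $T$ whose value at the base point is $r$. For $(b,b',s):\tilde A$, we relate $p$ and $p'$ by the type
\[
\tau(b,p,b',p')\sim s .
\]
Reflexivity is the constant path at $r$.

Identify $A^R(b,b')$ with $\eta b\sim eb'$. By density of the base point, $\tau$ is homotopic to $(\eta p)^{-1}\cdot r\cdot\ap_ep'$. So our relation is equivalent to $\eta p\sim r\cdot\ap_ep'\cdot s^{-1}$, and is a correspondence by Lemma~\ref{lem:logical}. Its sum over $b,b',s,p,p'$ is equivalent to $T$. Thus reflexivity is a dense point of this sum, and Lemma~\ref{lem:ext} and $\varepsilon$ give the eliminator.

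\emph{Empty type.} The second component is strictly empty, so there is a unique relation and a unique eliminator. The relation is a correspondence because $0\to|0|$ is a reflection.

\emph{Coproducts.} Let $X:=\tilde A+\tilde B$, with the evident maps $u\colon X\to Y(A+B)$ and $u'\colon X\to A'+B'$. Let $e\colon A'+B'\to|A+B|$ be induced by the reflections of the summands. Then $e$ is a reflection and $\eta u$ is homotopic to $eu'$. By Lemma~\ref{lem:corr}(ii), $\eta u$ is a reflection too. We distinguish two cases.

Suppose $\cB=\cC$. Then $A'+B'$ is representable, so $e$ is an equivalence. Since $u$ is dense, the type of maps $\varphi\colon Y(A+B)\to A'+B'$ with a homotopy $h\colon\varphi u\sim u'$ is contractible. Choose $(\varphi,h)$ by $\varepsilon$ and put
\[
(A+B)^R(z,z'):=(\varphi z\sim z')\times(X\to\Omega).
\]
The second factor is trivially fibrant, and $e\varphi\sim\eta$ by density, so this is a correspondence. The constructors send $x$ to $(hx,\{x\})$. The singleton ensures that the resulting map from $X$ to the total type is monic. This map is dense by Lemmas~\ref{lem:dense} and~\ref{lem:corr}(ii). So Lemma~\ref{lem:ext} and $\varepsilon$ give the eliminator.

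Suppose $\cB=\inn\cS$. Here we put
\begin{equation}\label{eq:plus}
(A+B)^R(z,z'):=\textstyle\sum_{x:X}(ux=z)\times(u'x=z').
\end{equation}
The total type is isomorphic to $X$, so we eliminate by case analysis. We have
\[
(A+B)^R(z,\inl\,a')\cong\textstyle\sum_{a:YA}(\inl\,a=z)\times A^R(a,a'),
\]
and symmetrically for the other summand. This family is fibrant because $YA\to Y(A+B)$ is a pullback of a map of discrete objects. Hence \eqref{eq:plus} is fibrant by locality. To see that the displayed type is equivalent to $\eta z\sim e(\inl\,a')$, it suffices to show that $YA$ is the homotopy pullback of the embedding $|A|\to|A+B|$ along $\eta$.

We check this before sheafification. There it says that a term $z$ of $A+B$ in $\cS$ which is path-equal to a left injection is equal to $\inl\,a$ for a unique term $a$. By (A1$^-$) we can analyse $z$ at the outer level. In the right case we obtain an element of the inner empty type, which is the outer one. So the outer type $\sum_a(\inl\,a=z)$ has a term. Since outer injections are injective, (A5) gives the claim.

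\emph{Natural numbers.} Let $e$ be the reflection $N\to|\N|_\cC\to|\N|_\cB$. Both $e$ and $\eta$ preserve zero and successor up to homotopy. These homotopies make $\sum_{n,n'}(\eta n\sim en')$ an algebra over the product algebra $Y\inn\N\times N$. Choose a trivial fibration onto it from a cofibrant algebra, and let $\N^R$ be the resulting family over $Y\inn\N\times N$. This is a correspondence with zero and successor. By Lemma~\ref{lem:corr}(ii), its total algebra satisfies the hypotheses of Lemma~\ref{lem:nat}, and $\varepsilon(E)$ is the eliminator.

\emph{Universes.} For $A:Y\inn\UU_j$ and $A':\inn U_j$, we take the subobject of $YA\to A'\to\Uf_j$ cut out by $[\Corr]$, with a code in $U_{j+1}$. By Corollary~\ref{cor:local} this is a fibrant family, and its terms are precisely the correspondences. This gives the isomorphism $\El$. By Lemma~\ref{lem:corr}(i) and univalence of $V_j^\cB$, the family is equivalent to $\eta A\sim\overline{A'}$. It is thus a correspondence, by the first part of Lemma~\ref{lem:logical}.

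\emph{Univalence.} Let $(P,P',P^R)$ be a closed inner type such that $P$ is a proposition in $\cB$. Then $|P|$ is a proposition, so any closed terms of $P$ and $P'$ are related. We apply this to the statement of univalence and its two given proofs.
\end{proof}

\subsection{The outer level}

\begin{proposition}\label{prop:H}
For $\cB=\inn\cS$, the types of $\cG_\cB$ form an outer level which makes it a model of \TT{}. Its projections to $\cS$ and $\cM$ are morphisms of such models.
\end{proposition}

\begin{proof}
The outer level is the usual glued model of extensional type theory~\cite{KHS}. For $1$, $\Sigma$, $\Pi$, $0$ and $+$ we use the formulas above, including \eqref{eq:plus}; they make sense for arbitrary types. The relation for the outer $\N$ is the graph of the map $\N\to Y\N$ given by numerals. The relation for outer equality is equality of third components. The relation for the outer universe is
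\[
\UU_j^R(A,A'):=(YA\to A'\to U_j).
\]
Conditions (M1), (T1), (T2), (A1$^-$) and (A5) hold by construction and because they hold in $\cS$ and $\cM$.

For (T3), let $(A,A',A^R)$ be isomorphic to an inner type $(B,B',B^R)$ of the same size. Then $A$ and $A'$ are inner by (T3) in $\cS$ and $\cM$. The relation $A^R$ is isomorphic to $B^R$ over isomorphisms $YA\cong YB$ and $A'\cong B'$. So it is fibrant, and it is a correspondence by uniqueness of reflections.

For (A4$^+$), the first two components of the outer universe are contractible inner types, so $|\UU_j|$ and $U_j$ are contractible. Dependent products along arbitrary maps preserve trivial fibrations, because monomorphisms are stable under pullback. Hence $\UU_j^R$ is trivially fibrant by Proposition~\ref{prop:univ}(i), and is therefore a correspondence. Contractibility is a proposition, so its proofs in $\cS$ and $\cM$ are related, as in the case of univalence.
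\end{proof}

\section{Conservativity}\label{sec:cons}

Write $X\mapsto X^\cM$ for the unique morphism $\cS\to\cM$, and also for its composite with $\iota$.

\begin{lemma}\label{lem:final}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a closed type $A$ of $\cC$, every global element of $A^\cM$ is homotopic to $a^\cM$ for some closed term $a$ of $A$.
\item For a closed inner type $A$ of $\cS$, if $A^\cM$ has a global element, then $A$ has a term.
\end{enumerate}
\end{lemma}

\begin{proof}
By initiality, Propositions~\ref{prop:G} and~\ref{prop:H} give morphisms $\cC\to\cG_\cC$ and $\cS\to\cG_{\inn\cS}$. Their first components are identities, and their second components are $(-)^\cM$. In both cases, a closed inner type $A$ thus comes with a reflection $e\colon A^\cM\to|A|$, and each closed term $a$ comes with a path $\eta(Ya)\sim e(a^\cM)$.

Let $x$ be a global element of $A^\cM$. Since $F_\cB$ is fully faithful, $ex$ is homotopic to $\eta(Ya)$ for a closed term $a$ of $A$ in $\cB$. This proves (ii). For $\cB=\cC$, the reflection $e$ has representable domain and is an equivalence. So $x\sim a^\cM$, which proves (i).
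\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), abstracting over the context reduces us to the case where $\Gamma$ is empty. By Lemma~\ref{lem:final}(i), there is a term $a$ of $A$ with $a^\cM\sim t^\cM$. So the interpretation of the closed inner type $\iota a\ieq t$ has a global element. By Lemma~\ref{lem:final}(ii), this type has a term in $\cS$. Part (ii) is part (i) for $A=\UU_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Each of these theories has $\cM$ as a model. A term of a closed type $A$ of HoTT in such a theory therefore gives a global element of $A^\cM$, and Lemma~\ref{lem:final}(i) applies. Contexts are handled by abstraction as before.
\end{proof}

\subsection{On the possibility of stronger statements}

\begin{remark}\label{rem:bij}
The morphism $\iota$ is not bijective on terms. In the context $1.0$, conditions (A1$^-$) and (A5) make the two booleans judgmentally equal, whereas they are distinct normal forms in HoTT.
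\end{remark}

\begin{proposition}\label{prop:contr}
If the proofs of contractibility are omitted from \textup{(A4$^+$)}, then Theorem~\ref{thm:main}(ii) fails.
\end{proposition}

\begin{proof}
Modify $\cM$ by replacing each outer universe $U_j$ with $U_j+1$, where the new point names $\Delta^1$. The type formers first apply the evident retraction to $U_j$, and the inner level is unchanged. The projection $\Gamma\times\Delta^1\to\Gamma$ is a fibration only if $\Gamma$ is initial, since the edge of $\Delta^1$ has no inverse. So (T3) still holds, and we have a model of the weakened theory.

The first outer universe is equivalent to $1+1$ in this model and to $1$ in $\cM$. These are inequivalent, by Lemma~\ref{lem:final}(i) and the consistency of HoTT. But a type of HoTT has the same interpretation in both models.
\end{proof}

A familiar argument from incompleteness shows that none of the three axioms on natural numbers can be included in Theorem~\ref{thm:robust}. It suffices to treat the weakest.

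\begin{proposition}\label{prop:nat}
There is a true $\Pi^0_1$-sentence about the outer natural numbers such that 2LTT with \textup{(A3)} and this sentence is not conservative over HoTT.
\end{proposition}

\begin{proof}
Write the consistency of HoTT as $\forall n.\,f(n)=0$ with $f$ primitive recursive, and assume it at the outer level. For $m:\inn\N$, let $P(m)$ be the inner type $\inn f(m)\ieq0$, and put $Q(m):=\prod_{n:\N}P(\suc^nm)$. By (A3), $Q$ is isomorphic to a family of inner types. The map $\N\to\inn\N$ commutes with primitive recursive functions, so $Q(0)$ holds. Shifting $n$ gives $Q(m)\to Q(\suc m)$. By inner induction we get $\prod_mQ(m)$, and hence $\prod_mP(m)$. By G\"odel's second incompleteness theorem, HoTT has no term of this type.
\end{proof}

\section{Conclusions}\label{sec:concl}

A development in 2LTT may treat fibrancy as an invariant property of types, share finite coproducts between the levels, and use the outer universes as contractible inner types. Whatever it constructs at the inner level, over a context of HoTT, can be constructed in HoTT up to inner equality. As the context is arbitrary, the same holds in the presence of any axioms stated in HoTT, such as excluded middle or higher inductive types with propositional computation rules.

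Some matters are not settled by our arguments. We have not treated inner higher inductive types with judgmental computation rules. For proper subsystems of \TT{} we have proved conservativity, but not the analogue of Theorem~\ref{thm:main}. Proposition~\ref{prop:nat} uses an additional outer axiom, and so makes no claim about HTS without it. Finally, our proof is not constructive. The term of HoTT whose existence it asserts can be found by search, but a direct elaboration procedure would be of more use to proof assistants.

\end{document}
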